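\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dl}{dl}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cent}{\mathbf{C}}
\newcommand{\norm}{\mathbf{N}}
\newcommand{\zent}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bF}{\mathbf{F}}
\numberwithin{equation}{section}

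\begin{document}

\title[Nilpotency class and classes of $p$-elements]{Sylow subgroups, defect groups and the number of conjugacy classes of $p$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with $k$ conjugacy classes of $p$-elements. We show that the nilpotency class of a Sylow $p$-subgroup of $G$ is bounded by a polynomial in $k$ that does not depend on $p$. Its derived length is therefore $O(\log k)$, which is the correct order of magnitude. We prove the same bounds for the defect groups of an arbitrary $p$-block $B$ of a finite group in terms of the number of conjugacy classes of $B$-subsections, and hence in terms of $k(B)-l(B)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P$ a Sylow $p$-subgroup of $G$. By a classical theorem of Landau, the number of conjugacy classes of $G$ bounds $|G|$. Write $k_p(G)$ for the number of conjugacy classes of $p$-elements of $G$, the identity included. This number bounds the exponent of $P$ by $p^{k_p(G)-1}$. It does not bound $|P|$, as the affine groups $\mathrm{AGL}_1(p^f)$ all have $k_p(G)=2$. The problem is thus to decide how much of the commutator structure of $P$ is controlled by $k_p(G)$.

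Moret\'o, Sangroniz and Turull \cite{MST} bounded the derived length $\dl(P)$ in terms of $k_p(G)$. K\"ulshammer, Navarro, Sambale and Tiep \cite{KNST} showed that if $k_p(G)=2$, then $P$ is elementary abelian or extraspecial of order $p^3$. In that case the nilpotency class $\cl(P)$ is at most $2$. As far as we know, it has remained open whether $\cl(P)$ is bounded in terms of $k_p(G)$ in general. We prove that it is, with a polynomial bound. All logarithms are to the base $2$ unless another base is shown.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. If $G$ is a finite group, $p$ is a prime, $P\in\Syl_p(G)$ and $k=k_p(G)$, then
\[
\cl(P)\le Ck^3(\log 2k)^7\qquad\text{and}\qquad \dl(P)\le 4\log k+C.
\]
\end{theorem}

The class can grow linearly with $k$, and the derived length can grow logarithmically.

\begin{example}
(a) Let $f$ be a power of $p$, let $V=\FF_{p^f}$ and let $G=\mathrm{A\Gamma L}_1(p^f)$. By the normal basis theorem $P\cong C_p\wr C_f$, so $\cl(P)=f$. For $\gamma\in\Gal(V/\FF_p)$, the multiplicative group of the fixed field of $\gamma$ is transitive on the nonzero elements of $V/[V,\gamma]$. Hence $V\gamma$ meets exactly two classes of $G$, distinguished by whether their elements fix a point of $V$. Thus $k_p(G)=2\cl(P)$.

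(b) For $p\ge5$, Kov\'acs and Leedham-Green \cite{KLG} constructed $p$-groups $P$ with fewer than $p^3$ conjugacy classes and derived length at least $\lfloor\log p\rfloor$. These satisfy $\dl(P)\ge\frac13\log k_p(P)-1$.
\end{example}

We prove Theorem \ref{th:main} by distributing the classes of $p$-elements over a chief series and bounding the action of $P$ on each factor. On nonabelian factors one counts orbits of the automorphism group of a simple group. This is a familiar device, used for characters in \cite{CLST}. For the derived length an abelian chief factor costs at most $1$, but its contribution to the class can be arbitrarily large, as part (a) of the example shows. We therefore also have to study linear groups with few orbits. The statement that we need on simple groups is the following. It applies to Sylow subgroups, these being the defect groups of the principal block.

\begin{theorem}\label{th:simple}
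There is an absolute constant $C$ with the following property. Let $L$ be a finite quasisimple group, let $S=L/\zent(L)$, and let $T$ be the image in $S$ of a defect group of a $p$-block of $L$. If $T$ meets at most $k$ orbits of $\Aut(S)$ on $S$, then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\log_p|T|\le Ck^2$.
\item $S$ is of Lie type in characteristic $p$, $T\in\Syl_p(S)$, and the lower exponent-$p$ central series of $T$ has length at most $C(\log 2k)^2$.
\end{enumerate}
\end{theorem}

Our problem has a counterpart for blocks. Let $B$ be a $p$-block of $G$ with defect group $D$, and let $k(B)$ and $l(B)$ be the numbers of its ordinary and Brauer irreducible characters. A \emph{$B$-subsection} is a pair $(u,b)$, where $u\in G$ is a $p$-element and $b$ is a block of $\cent_G(u)$ with $b^G=B$. Let $s(B)$ be the number of $G$-classes of $B$-subsections. This is also the number of classes of elements of $D$ in the fusion system of $B$, and it equals $k_p(G)$ when $B$ is principal. Brauer's formula $k(B)=\sum_{(u,b)}l(b)$, where the sum runs over class representatives, gives
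\[
s(B)\le k(B)-l(B)+1 .
\]
H\'ethelyi, Kessar, K\"ulshammer and Sambale \cite{HKKS} proved that if $s(B)=2$, then $D$ is elementary abelian or extraspecial of order $p^3$. We obtain a bound for every value of $s(B)$.

\begin{theorem}\label{th:block}
There is an absolute constant $C$ with the following property. If $B$ is a $p$-block of a finite group with defect group $D$, and $k=s(B)$, then
\[
\cl(D)\le Ck^3(\log 2k)^7\qquad\text{and}\qquad \dl(D)\le 4\log k+C.
\]
\end{theorem}

The following consequence is immediate.

\begin{corollary}\label{cor}
There is an absolute constant $C$ such that $\cl(D)\le C\,(k(B)-l(B))^4$ for every block $B$ of a finite group with defect group $D$.
\end{corollary}

Corollary \ref{cor} should be compared with Brauer's Problem 21 \cite{Brauer}, which asks whether $|D|$ is bounded in terms of $k(B)$. A recent preprint of Fan \cite{Fan} gives a bound for $\log|D|$, and hence for $\cl(D)$, that is exponential in $k(B)$. The difference $k(B)-l(B)$ bounds neither $k(B)$ nor $|D|$, since it equals $1$ for the unique $p$-block of $\mathrm{AGL}_1(p^f)$.

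Our proofs depend on the classification of finite simple groups. We do not know whether the bounds for the class can be made linear in $k$, or whether they hold for all saturated fusion systems.

\medskip
Section \ref{s:prelim} contains some preliminary lemmas. In Section \ref{s:chief} we treat primitive linear groups and reduce Theorem \ref{th:main} to Theorem \ref{th:simple}. Section \ref{s:simple} proves Theorem \ref{th:simple}, taking in turn the alternating groups, the groups of Lie type in non-defining characteristic, and those in defining characteristic. Theorem \ref{th:block} is proved in Section \ref{s:block}.

\medskip\noindent\textbf{Notation.}
We refer to \cite{Navarro} for blocks and to \cite{KL} for simple groups. The letter $C$ denotes a positive absolute constant, whose value may change from one occurrence to the next. We put $\Lambda(k)=\log 2k$. If $D\le G$, then $k_G(D)$ is the number of conjugacy classes of $G$ that meet $D$.

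A simple classical group is written $S=\Omega/\zent(\Omega)$, where $\Omega$ is the quasisimple classical group on the natural module $V$, and $d(S)=\dim V$. The full isometry group of $V$ is denoted by $I$, with $I=\GL(V)$ in the linear case. Orthogonal groups of odd dimension in characteristic $2$ are viewed as symplectic groups. We count the Tits group as sporadic, and we view $\mathrm{Sp}_4(2)'$, $\mathrm{G}_2(2)'$ and ${}^2\mathrm{G}_2(3)'$ as $\Alt_6$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$.

\section{Preliminaries on commutators and conjugacy classes}\label{s:prelim}

Let a finite $p$-group $D$ act on a finite $p$-group $T$. We write $\ell_D(T)$ for the least $j\ge0$ such that $[T,D,\dots,D]=1$, where $D$ occurs $j$ times. Thus $\cl(D)=\ell_D(D)$ and $\ell_D(T)\le\log_p|T|$. If $T_0$ is a $D$-invariant normal subgroup of $T$, then
\[
\ell_D(T)\le\ell_D(T/T_0)+\ell_D(T_0).
\]
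On a direct product of $D$-invariant subgroups, $\ell_D$ is the maximum of its values on the factors.

\begin{lem}\label{lem:index}
Let $D_0$ be a subgroup of index $m$ in a finite $p$-group $D$.
\begin{enumerate}[\rm(i)]
\item If $V$ is induced from a finite $\FF_pD_0$-module $U$, then $\ell_D(V)\le m\,\ell_{D_0}(U)$.
\item For every finite $\FF_pD$-module $V$, we have $\ell_D(V)\le m\,\ell_{D_0}(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $U$ has a filtration with $\ell_{D_0}(U)$ factors on which $D_0$ acts trivially. Each factor induces to a direct sum of copies of the $m$-dimensional module $\FF_p[D/D_0]$. This proves (i). Part (ii) follows, because $V$ is a quotient of the module induced from its restriction to $D_0$.
\end{proof}

\begin{lem}\label{lem:count}
Let $G$ be a finite group.
\begin{enumerate}[\rm(i)]
\item If $D$ is a $p$-subgroup with $k_G(D)\le k$, and a section $X$ of $D$ has a subnormal series with at most $r$ cyclic factors, then $\log_p|X|\le rk$.
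\item If $H\le G$ has index $m$, then a union of $k$ classes of $G$ meets at most $mk$ classes of $H$.
\item If $x$ is a $p$-element, $s$ is a $p'$-element and $[x,s]$ commutes with both, then $[x,s]=1$. In particular, if $Z\le\zent(G)$, then the Sylow $p$-subgroups of $\cent_G(s)$ map onto those of $\cent_{G/Z}(sZ)$.
\end{enumerate}
\end{lem}

\begin{proof}
Elements of different orders are not conjugate, so $D$ has exponent less than $p^k$. This gives (i). For (ii), note that $H$ has at most $m$ orbits on any transitive $G$-set. In (iii), the order of $[x,s]$ divides the orders of both $x$ and $s$.
\end{proof}

Let $S$ be a simple classical group with $d(S)\ge9$. Then $\Aut(S)$ is generated by automorphisms induced by semilinear maps of $V$ and, in the linear case, the inverse transpose map \cite[Theorem 2.1.4]{KL}. For $x\in\Omega$, let $\nu(x)$ be the codimension of a largest eigenspace of $x$ over an algebraic closure. It follows that $\nu(x)$ depends only on the $\Aut(S)$-orbit of the image of $x$ in $S$. The same is true of the Jordan type of a unipotent element of $\Omega$.

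\begin{lem}\label{lem:dimension}
Let $S$ be a simple classical group in characteristic $p$. Suppose that $\Aut(S)$ has at most $k$ orbits on the $p$-elements of $S$, or that $S$ is a section of $\Sym_k$. Then $d(S)\le C\Lambda(k)^2$.
\end{lem}

\begin{proof}
We may assume that $d=d(S)\ge9$. Put $j=\lfloor d/2\rfloor-1$. There is a decomposition $V=U\oplus U'\oplus V_0$ with $\dim U=j$ and a subgroup $\SL(U)\le\Omega$ that is trivial on $V_0$ and acts on $U'$ as on the dual, or conjugate dual, of $U$. A unipotent element of $\SL(U)$ has the same Jordan type on $U$ and on $U'$. So different partitions of $j$ give different Jordan types on $V$. Every subset of $\{2,\dots,\lfloor\sqrt j\rfloor\}$ can be completed to a partition of $j$ by parts equal to $1$. Under the first hypothesis we get $k\ge2^{\lfloor\sqrt j\rfloor-1}$, as required.

Under the second hypothesis, let $X\le\Sym_k$ be minimal among the subgroups that map onto $S$. Some point stabilizer is a proper subgroup of $X$, and by minimality its image in $S$ is proper. This image has index at most $k$. The least index of a proper subgroup of $S$ is at least $2^{d/2}$ by \cite[Theorem 5.2.2]{KL}, so $d\le2\log k$.
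\end{proof}

\section{Linear groups and chief factors}\label{s:chief}

In this section we reduce Theorem \ref{th:main} to Theorem \ref{th:simple}. We first bound the dimension of a primitive linear group with few orbits, over a suitable field. The method, which estimates the order of the group through its generalized Fitting subgroup, is standard; compare \cite{GSS}.

\begin{lem}\label{lem:primitive}
Let $W$ be a finite vector space over $\FF_p$, and let $H\le\GL(W)$ be irreducible and primitive, with at most $r$ orbits on $W\setminus\{0\}$. Suppose that $d(L/\zent(L))\le d$ for every component $L$ of $H$ that is classical in characteristic $p$. Then $H$ normalizes a subfield $K$ of $\End(W)$ such that
\[
\dim_KW\le C\,(r+d^2)\,\Lambda(r+d^2)^3 .
\]
\end{lem}

\begin{proof}
Let $K$ be maximal among the subfields of $\End(W)$ that contain the identity map and are normalized by $H$. Put $Z=K^\times$, $n=\dim_KW$ and $\lambda=\Lambda(n)$. The group $HZ$ is primitive, has no more orbits than $H$, and has the same components. So we may assume that $Z\le H$.

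Let $H_0=\cent_H(Z)$. Then $H/H_0$ embeds in $\Gal(K/\FF_p)$, and hence $|H|\le|K|^2|H_0:Z|$. Every normal subgroup of $H$ acts homogeneously on $W$. If $Y\le H_0$ is an abelian normal subgroup of $H$, then $YZ$ therefore spans a field, and the choice of $K$ forces $Y\le Z$.

Let $F=\bF(H_0)$, a $p'$-group. Its characteristic abelian subgroups lie in $Z$, so $F'\le\zent(F)=Z$. Thus $|F:Z|=e^2$, where $e$ is the degree of a faithful absolutely irreducible representation of $F$. Let $L_1,\dots,L_t$ be the components of $H$, let $S_i=L_i/\zent(L_i)$, and let $F^*=FL_1\cdots L_t=\bF^*(H_0)$.

The algebra spanned by $F^*$ is simple. Its center is a field that contains $K$ and is normalized by $H$, so it is $K$. The $K$-algebras spanned by $F,L_1,\dots,L_t$ are semisimple, commute with each other, and generate this algebra. Hence they too have center $K$, and the algebra spanned by $F^*$ is their tensor product. So each $L_i$ has a faithful absolutely irreducible $K$-submodule $U_i$ of $W$, and
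\[
e\prod_{i=1}^t\dim_KU_i\le n .
\]
In particular, $e\le n$ and $t\le\lambda$.

Since $\cent_{H_0}(F^*)=Z$, the group $H_0/Z$ acts faithfully on $F^*$. The group $F/Z$ is generated by at most $2\log e$ elements, so at most $e^{4\log e+2}$ automorphisms of $F$ centralize $Z$. Also $|\Aut(S_i)|\le|S_i|^2$, because $S_i$ is $2$-generated. Therefore
\[
|H_0:Z|\le e^{4\log e+2}\,t!\,\prod_{i=1}^t|S_i|^2 .
\]
Together with $|K|^n\le2r|H|$, this gives
\begin{equation}\label{eq:n}
n\le\log 2r+C\lambda^2+2\sum_{i=1}^t\log_{|K|}|S_i| .
\end{equation}

We claim that, for each $i$,
\begin{equation}\label{eq:S}
\log_{|K|}|S_i|\le C\,(r+d^2+\sqrt n)\,\lambda^2 .
\end{equation}
Write $L$, $S$ and $U$ for $L_i$, $S_i$ and $U_i$. By enlarging $C$, we may ignore any fixed finite set of simple groups, and in particular the sporadic groups.

\smallskip
(a) \emph{$S$ is of Lie type of rank $h$ over $\FF_q$, where $p\nmid q$.} The bounds of Landazuri and Seitz \cite{LS} give $\dim_KU\ge q^{ch}$ for an absolute constant $c>0$. Hence $\log|S|\le Ch^2\log q\le C\lambda^2$.

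\smallskip
(b) \emph{$S$ is of Lie type over $\FF_q$, where $q=p^a$.} Let $|K|=p^b$. By Steinberg's tensor product theorem, a nontrivial absolutely irreducible module for $L$ that is realized over $\FF_{p^b}$ has dimension at least $2^{a/b}$; see \cite[Proposition 5.4.6 and Remark 5.4.7]{KL}. Thus $a/b\le\lambda$. As $|S|\le q^{\max(248,\,d^2)}$, we get $\log_{|K|}|S|\le\max(248,d^2)\,\lambda$.

\smallskip
(c) \emph{$S=\Alt_u$ with $u$ large.} By results of James \cite{James} and Wagner \cite{Wagner}, either $\dim_KU\ge u(u-5)/4$, or $L=\Alt_u$ and $U$ is the fully deleted permutation module. In the first case $u\le C\sqrt n$.

In the second case $u\le n+2$, and $W$ contains a copy of the fully deleted permutation module over $\FF_p$. For $1\le j<u/4$, let $v_j\in W$ be the image of a vector with $j$ entries $1$, another $j$ entries $-1$, and all remaining entries $0$. More than half of the entries vanish, so no permutation changes this vector by a nonzero constant vector. Hence the longest orbit of $\cent_L(v_j)$ on the $u$ points has length $u-2j$. As $\Aut(L)=\Sym_u$, the vectors $v_j$ lie in different orbits of $\norm_H(L)$. This subgroup has index at most $t$ in $H$, so $u/4-1\le tr$.

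In both cases $\log|S|\le u\log u\le C(r+\sqrt n)\lambda^2$. This proves \eqref{eq:S}.

\smallskip
Put $y=r+d^2$. By \eqref{eq:n} and \eqref{eq:S}, we have $n\le C(y+\sqrt n)\lambda^3$. Since $\sqrt n\,\lambda^3=o(n)$, it follows that $n\le Cy\lambda^3$. This implies $n\le Cy^2$, and so $\lambda\le C\Lambda(y)$. The lemma follows.
\end{proof}

For the rest of this section we assume Theorem \ref{th:simple}, whose proof in Section \ref{s:simple} does not use the present section. The next two results are stated in the generality that is needed for blocks.

\begin{prop}\label{prop:semisimple}
Let $X=S_1\times\dots\times S_t$ be a normal subgroup of a finite group $G$, where the $S_i$ are nonabelian simple. Let $D$ be a $p$-subgroup of $G$ with $k_G(D)\le k$. Suppose that $D\cap X=T_1\times\dots\times T_t$, where $T_i\neq1$ is the image in $S_i$ of a defect group of a block of a quasisimple group with central quotient $S_i$. Then $D\cap X$ meets at least $t$ nontrivial classes of $G$, and
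\[
\ell_D(D\cap X)\le C\,t\,k^2\Lambda(k)^2 .
\]
\end{prop}

\begin{proof}
The number of nontrivial coordinates of an element of $X$ is invariant under $G$, and it takes every value from $0$ to $t$ on $D\cap X$. This proves the first assertion, and shows that $t<k$.

Two nontrivial elements of $S_i$ that are conjugate in $G$ are conjugate in $\norm_G(S_i)$. So $T_i$ meets at most $k$ orbits of $\Aut(S_i)$, and Theorem \ref{th:simple} applies to it. It is enough to bound $\ell_D(T)$, where $T$ is the product of the $D$-conjugates of one $T_i$. In case (i) of Theorem \ref{th:simple}, we have $\ell_D(T)\le\log_p|T|\le Ctk^2$.

Suppose that case (ii) holds. Let $D_i=\norm_D(S_i)$, and let $R$ be its image in $\Aut(S_i)$. Then $R\cap S_i=T_i$. The outer diagonal automorphisms form a normal $p'$-subgroup of $\Out(S_i)$. The quotient $O$ by this subgroup is abelian, or is the direct product of a cyclic group and $\Sym_3$ \cite[Theorem 2.5.12]{GLS}. So $R/T_i$ embeds in $O$, and the classes of $O$ have size at most $3$. By Lemma \ref{lem:count}(ii), $D_i$ meets at most $tk$ classes of $\norm_G(S_i)$. Hence $|R:T_i|\le3tk$.

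Each factor of the lower exponent-$p$ central series of $T$ is induced from the corresponding factor for $T_i$, on which $D_i$ acts through $R/T_i$. By Lemma \ref{lem:index}, each factor has $\ell_D\le t\cdot3tk\le3tk^2$. There are at most $C\Lambda(k)^2$ factors, and the result follows.
\end{proof}

\begin{thm}\label{thm:relative}
Let $N$ be a normal subgroup of a finite group $G$. Let $D$ be a $p$-subgroup of $G$ such that $k_G(D)\le k$ and $D\cap N\in\Syl_p(N)$. Suppose that every nonabelian simple section of $G/N\cent_G(N)$ is a section of $\Sym_k$. Then
\[
\ell_D(D\cap N)\le Ck^3\Lambda(k)^7 .
\]
\end{thm}

\begin{proof}
The $p$-elements of $N$ lie in at most $k$ classes of $G$. Let $1=N_0<\dots<N_c=N$ be part of a chief series of $G$. For a factor $X=N_i/N_{i-1}$, let $o(X)$ be the number of $G$-orbits on the nontrivial $p$-elements of $X$. Each such element lifts to a $p$-element of $N_i\setminus N_{i-1}$, so $\sum_Xo(X)<k$.

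The group $(D\cap N_i)/(D\cap N_{i-1})$ is $D$-isomorphic to its image $T_X$ in $X$, which is a Sylow $p$-subgroup of $X$. It therefore suffices to prove that
\begin{equation}\label{eq:factor}
\ell_D(T_X)\le C\,o(X)\,k^2\Lambda(k)^7
\end{equation}
whenever $p$ divides $|X|$. If $X$ is nonabelian, this follows from Proposition \ref{prop:semisimple} applied to $G/N_{i-1}$.

So let $X$ be an irreducible $\FF_pG$-module. Write $X=W_1\oplus\dots\oplus W_m$, where $G$ permutes the nonzero subspaces $W_j$ and $m$ is as large as possible. Let $G_j$ be the stabilizer of $W_j$, so that $|G:G_j|=m$. The image $H$ of $G_1$ in $\GL(W_1)$ is irreducible and primitive. Let $r$ be its number of orbits on $W_1\setminus\{0\}$.

These $r$ orbits lie in distinct $G$-orbits, each of which meets every $W_j$. For each of these $G$-orbits and each $j$ with $1\le j\le m$, there is a vector with exactly $j$ nonzero components, all in that orbit. No two of these vectors are conjugate. Hence
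\begin{equation}\label{eq:mr}
mr\le o(X)<k .
\end{equation}

Let $L$ be a component of $H$ such that $S=L/\zent(L)$ is classical in characteristic $p$. We claim that $d(S)\le C\Lambda(k)^2$. Let $\overline N$ be the image of $N\cap G_1$ in $H$.

Suppose first that $L\le\overline N$. By Lemma \ref{lem:count}(ii), the $p$-elements of $\overline N$ lie in at most $mk\le k^2$ classes of $H$. Distinct components commute, so two noncentral elements of $L$ that are conjugate in $H$ are conjugate in $\norm_H(L)$. Thus $\Aut(S)$ has at most $k^2$ orbits on the $p$-elements of $S$.

Suppose next that $L\not\le\overline N$. Then $S$ is a section of $H/\overline N$. As $\cent_G(N)$ acts trivially on $X$, the group $H/\overline N$ is a section of $G/N\cent_G(N)$. Thus $S$ is a section of $\Sym_k$. In both cases the claim follows from Lemma \ref{lem:dimension}.

By Lemma \ref{lem:primitive} and conjugation, each $G_j$ acts semilinearly on $W_j$ over a field $K_j$, where
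\[
n:=\dim_{K_j}W_j\le C\,r\,\Lambda(k)^7 .
\]
Let $D_j=D\cap G_j$. The homomorphism $G_j\to\Gal(K_j/\FF_p)$ is constant on conjugacy classes, and $D_j$ meets at most $mk$ classes of $G_j$. So the $K_j$-linear elements of $D_j$ form a subgroup of index at most $mk$. This subgroup acts by unitriangular $n\times n$ matrices in a suitable basis. By Lemma \ref{lem:index}(ii), $\ell_{D_j}(W_j)\le mkn$.

As a $D$-module, $X$ is a direct sum of modules induced from some of the $W_j$, and $|D:D_j|\le m$. By Lemma \ref{lem:index}(i) and \eqref{eq:mr},
\[
\ell_D(X)\le m^2kn\le C\,(mr)(mk)\,\Lambda(k)^7\le C\,o(X)\,k^2\Lambda(k)^7 .
\]
This is \eqref{eq:factor}.
\end{proof}

\section{Finite simple groups}\label{s:simple}

Throughout this section, $L$, $S$, $T$ and $k$ are as in Theorem \ref{th:simple}. Thus $k_{\Aut(S)}(T)\le k$. Any fixed finite set of simple groups satisfies conclusion (i) once $C$ is large enough. This disposes of the sporadic groups.

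A defect group of a block of $L$ is a Sylow $p$-subgroup of the centralizer of a $p'$-element \cite[Chapter 4]{Navarro}. By Lemma \ref{lem:count}(iii), there is a $p'$-element $s\in S$ with
\[
T\in\Syl_p(\cent_S(s)).
\]
In particular, the $p$-elements of $\cent_S(s)$ lie in at most $k$ orbits of $\Aut(S)$.

\subsection{Alternating groups}

\begin{lem}\label{lem:alt}
If $S=\Alt_u$ with $u\ge7$, then $\log_p|T|\le4k$.
\end{lem}

\begin{proof}
Suppose that $s$ has $a_j$ cycles of length $j$. Only lengths prime to $p$ occur, and $\cent_{\Sym_u}(s)\cong\prod_jC_j\wr\Sym_{a_j}$. Put $w=\sum_j\lfloor a_j/p\rfloor$. Legendre's formula gives $\log_p|T|\le2w$.

There are elements $y_1,\dots,y_w\in\cent_{\Sym_u}(s)$ of order $p$ with disjoint supports, each of which permutes $p$ cycles of $s$ cyclically. They are all even if $p$ is odd, and all odd if $p=2$. So the products $y_1\cdots y_{2i}$ with $0\le i\le w/2$ are $p$-elements of $\cent_S(s)$. They have different numbers of fixed points, and $\Aut(S)=\Sym_u$. Hence $w<2k$.
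\end{proof}

\subsection{Groups of Lie type in non-defining characteristic}

The next lemma allows us to avoid an explicit description of centralizers.

\begin{lem}\label{lem:torus}
Let $I$ be the general linear group, or the full isometry group of a nondegenerate classical form, on a finite vector space $V$ of characteristic different from $p$. Let $g\in I$ and $R\in\Syl_p(\cent_I(g))$. Then there is a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_w$ such that:
\begin{enumerate}[\rm(i)]
\item for each $i\ge1$, some element $y_i\in R$ of order $p$ stabilizes $V_i$ and is trivial on every $V_j$ with $j\ne i$;
\item $R$ has a subnormal series with at most $4w$ cyclic factors.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup of $R$, so that $\cent_R(A)=A$. The $A$-module $V$ is semisimple. Put $V_0=\cent_V(A)$. In the linear case, let $V_1,\dots,V_w$ be the other homogeneous components. In the remaining cases, each homogeneous component pairs nontrivially under the form with exactly one component, possibly itself. We then let $V_1,\dots,V_w$ be the sums of paired nontrivial components, so that the decomposition is orthogonal.

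Each $V_i$ is $g$-invariant, and $A$ induces a nontrivial cyclic group on $V_i$ for $i\ge1$. Extend this cyclic group by the identity on the other summands, and call the result $A_i$. Then $A_i\le\cent_I(g)$, and $R$ permutes the $A_i$. Thus $A_1\times\dots\times A_w$ is an abelian $p$-subgroup of $\cent_I(g)$ that is normalized by $R$. It lies in $R$, since $R$ is a Sylow subgroup, and it contains $A$. Hence $A=A_1\times\dots\times A_w$, and (i) follows.

Let $R_0$ be the kernel of the action of $R$ on $\{A_1,\dots,A_w\}$. Then $R_0/A$ embeds in $\prod_i\Aut(A_i)$, an abelian group with at most $2w$ generators. Also $|R:R_0|$ divides $w!$, so it is at most $p^w$. This proves (ii).
\end{proof}

\begin{prop}\label{prop:cross}
If $S$ is of Lie type in characteristic different from $p$, then $\log_p|T|\le Ck^2$.
\end{prop}

\begin{proof}
Property (ii) of Lemma \ref{lem:torus} passes to sections. By Lemma \ref{lem:count}(i), it suffices to exhibit $T$ as a section of a group $R$ as in that lemma, with $w\le Ck$.

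If $S$ is exceptional, or classical with $d(S)\le8$, then $S$ is a section of a general linear group of degree at most $248$ in its defining characteristic. Taking $g=1$, we get $w\le248$.

Now let $S=\Omega/\zent(\Omega)$ be classical with $d=d(S)\ge9$. Lift $s$ to a $p'$-element $g\in\Omega$. By Lemma \ref{lem:count}(iii), we can choose $R\in\Syl_p(\cent_I(g))$ so that $R\cap\Omega$ maps onto $T$. Let $y_1,\dots,y_w$ be as in Lemma \ref{lem:torus}, and put $v=\lfloor w/3\rfloor$.

The group $I/\Omega$ is abelian and has at most two generators. So for $1\le j\le v$, the elementary abelian group $\langle y_{3j-2},y_{3j-1},y_{3j}\rangle$ of order $p^3$ contains a nontrivial element $x_j$ of $\Omega$. Let $a_j=\dim[V,x_j]$. The $x_j$ move disjoint sets of summands, so $\sum_ja_j\le d$. Renumber them so that $1\le a_1\le\dots\le a_v$. For $0\le i<v/2$ we have $a_1+\dots+a_i<d/2$, and therefore
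\[
\nu(x_1\cdots x_i)=a_1+\dots+a_i .
\]
These numbers are distinct, so the images of these products in $T$ lie in different $\Aut(S)$-orbits. Thus $v\le2k$, and $w\le6k+2$.
\end{proof}

\subsection{Groups of Lie type in defining characteristic}

\begin{lem}\label{lem:defining}
Theorem \ref{th:simple} holds if $S$ is of Lie type in characteristic $p$.
\end{lem}

\begin{proof}
We may ignore the finitely many groups with an exceptional Schur multiplier. Then $L$ is the quotient of the simply connected group by a central $p'$-subgroup, and every $p$-block of $L$ has defect zero or full defect \cite{Humphreys}. So we may assume that $T\in\Syl_p(S)$.

Now $\Aut(S)$ has at most $k$ orbits on the $p$-elements of $S$. Put $d=d(S)$ if $S$ is classical, and $d=248$ otherwise. By Lemma \ref{lem:dimension}, $d\le C\Lambda(k)^2$. The group $T$ is a section of a unitriangular group of degree $d$ in characteristic $p$. Hence its lower exponent-$p$ central series has length less than $d$, and (ii) holds.
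\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simple}]
By the classification of finite simple groups, Lemma \ref{lem:alt}, Proposition \ref{prop:cross} and Lemma \ref{lem:defining} cover all but finitely many groups $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{thm:relative} with $N=G$ and $D=P$ gives the bound for $\cl(P)$. The bound for $\dl(P)$ follows, since $\dl(P)\le1+\log\cl(P)$ for $P\ne1$.
\end{proof}

\section{The block version}\label{s:block}

We use the following standard consequence of the Fong--Reynolds theorem and the theorem of K\"ulshammer and Puig \cite{KP}. See \cite[Section 2]{AE} and the proof of \cite[Proposition 6.1]{EL}. The equivalences used there are basic Morita equivalences, and so they preserve defect groups and fusion systems \cite[Section 9.10]{Linckelmann}.

\begin{lem}\label{lem:reduced}
Every $p$-block of a finite group has the same defect group and fusion system, up to isomorphism, as a block $B$ of a finite group $G$ with the following properties.
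\begin{enumerate}[\rm(i)]
\item For every $N\trianglelefteq G$, the block $B$ covers exactly one block of $N$.
\item If $N\trianglelefteq G$ and $B$ covers a nilpotent block of $N$, then $N\le\zent(G)\bO_p(G)$.
\end{enumerate}
\end{lem}

We also use the fact that if a block with defect group $D$ covers an invariant block $b$ of a normal subgroup $N$, then $D\cap N$ is a defect group of $b$ \cite[Theorem 9.26]{Navarro}.

\begin{proof}[Proof of Theorem \ref{th:block}]
We may assume that $G$ and $B$ are as in Lemma \ref{lem:reduced}. Then $\bO_{p'}(G)\le\zent(G)$. Elements of $D$ that are conjugate in the fusion system are conjugate in $G$, so $k_G(D)\le k$.

Let $L_1,\dots,L_t$ be the components of $G$, where possibly $t=0$. Put $S_i=L_i/\zent(L_i)$, $E=L_1\cdots L_t$, $M=\cent_G(E)$ and $Y=ME$. Then $X=Y/M$ is isomorphic to $S_1\times\dots\times S_t$, and $G/M$ embeds in $\Aut(X)$. We bound $\ell_D$ on the three factors of the series
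\[
1\le D\cap M\le D\cap Y\le D .
\]

\smallskip
(1) \emph{The middle factor.} The group $\Delta=D\cap Y$ is a defect group of a block of $Y$. So $\Delta\in\Syl_p(\cent_Y(g))$ for some $p'$-element $g\in Y$. Since $Y$ induces inner automorphisms on $L_i$, the group $\Delta_i=D\cap L_i$ is a defect group of a block of $L_i$. It is also a Sylow $p$-subgroup of the normal subgroup $\cent_{L_i}(g)$ of $\cent_Y(g)$. Let $T_i$ be its image in $S_i$.

Let $x\in\Delta$, and choose a $p$-element $x_i\in L_i$ that acts on $L_i$ as $x$ does. Then $[x_i,g]\in\zent(L_i)\le\zent(Y)$, so $x_i\in\cent_{L_i}(g)$ by Lemma \ref{lem:count}(iii). Moreover $x_i$ normalizes $\Delta_i$, and hence $x_i\in\Delta_i$. It follows that
\[
(DM/M)\cap X=\Delta M/M=T_1\times\dots\times T_t .
\]

Suppose that some $T_i$ is trivial, and let $E_1$ be the normal closure of $L_i$ in $G$. The block of $E_1$ covered by $B$ is $G$-invariant and has defect group $D\cap E_1$. So $G=E_1\norm_G(D\cap E_1)$ by the Frattini argument. Therefore $T_j=1$ for every component $L_j$ of $E_1$, and $D\cap E_1\le\zent(E_1)$. A block with central defect group is nilpotent, which contradicts Lemma \ref{lem:reduced}(ii).

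Thus every $T_i$ is nontrivial, and Proposition \ref{prop:semisimple} applies to $G/M$. It gives $t<k$ and
\[
\ell_D\bigl((D\cap Y)/(D\cap M)\bigr)\le Ck^3\Lambda(k)^2 .
\]

\smallskip
(2) \emph{The top factor.} The group $G/Y$ is an extension of a subgroup of $\prod_i\Out(S_i)$ by a subgroup of $\Sym_t$. Each $\Out(S_i)$ has a subnormal series with at most five cyclic factors; for the groups of Lie type see \cite[Theorem 2.5.12]{GLS}. A $p$-subgroup of $\Sym_t$ has order at most $p^t$. So $D/(D\cap Y)$ has a subnormal series with at most $6t$ cyclic factors. By Lemma \ref{lem:count}(i),
\[
\ell_D\bigl(D/(D\cap Y)\bigr)\le\log_p|D:D\cap Y|\le6k^2 .
\]

\smallskip
(3) \emph{The bottom factor.} The group $M$ has no components, and $Z=\bO_{p'}(M)$ is central. So $\bF^*(M)=\bO_p(M)\times Z$, and this subgroup contains $\cent_M(\bO_p(M))$. A block idempotent of $M$ in characteristic $p$ is supported on the $p'$-elements of $\cent_M(\bO_p(M))$, and hence on the central subgroup $Z$. Every block of $M$ therefore has full defect. In particular, $D\cap M\in\Syl_p(M)$.

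Since $E\le\cent_G(M)$, the group $G/M\cent_G(M)$ is a quotient of $G/Y$. By the description of $G/Y$ in (2), its nonabelian simple sections are sections of $\Sym_t$, and $t<k$. Theorem \ref{thm:relative} with $N=M$ now gives
\[
\ell_D(D\cap M)\le Ck^3\Lambda(k)^7 .
\]

\smallskip
Adding the three bounds, we obtain $\cl(D)\le Ck^3\Lambda(k)^7$. The bound for $\dl(D)$ follows as in the proof of Theorem \ref{th:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} J. An and C. W. Eaton, Morita equivalence classes of blocks with extraspecial defect groups $p_+^{1+2}$, preprint (2023).

\bibitem{Brauer} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics, Vol. I}, Wiley, New York, 1963, 133--175.

\bibitem{CLST} J. P. Cossey, M. L. Lewis, A. A. Schaeffer Fry and H. P. Tong-Viet, Sylow subgroups and the number of irreducible characters of degrees divisible by a prime $p$, preprint (2025).

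\bibitem{EL} C. W. Eaton and M. Livesey, Towards Donovan's conjecture for abelian defect groups, \emph{J. Algebra} \textbf{519} (2019), 39--61.

\bibitem{Fan} X. Fan, Brauer's Problem 21, the H\'ethelyi--K\"ulshammer conjecture at height zero, and Navarro's Problem 2.5, arXiv:2612.02126.

\bibitem{GSS} D. Gluck, \'A. Seress and A. Shalev, Bases for primitive permutation groups and a conjecture of Babai, \emph{J. Algebra} \textbf{199} (1998), 367--378.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{HKKS} L. H\'ethelyi, R. Kessar, B. K\"ulshammer and B. Sambale, Blocks with transitive fusion systems, \emph{J. Algebra} \textbf{424} (2015), 190--207.

\bibitem{Humphreys} J. E. Humphreys, Defect groups for finite groups of Lie type, \emph{Math. Z.} \textbf{119} (1971), 149--152.

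\bibitem{James} G. D. James, On the minimal dimensions of irreducible representations of symmetric groups, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{94} (1983), 417--424.

\bibitem{KL} P. B. Kleidman and M. W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, Cambridge, 1990.

\bibitem{KLG} L. G. Kov\'acs and C. R. Leedham-Green, Some normally monomial $p$-groups of maximal class and large derived length, \emph{Quart. J. Math. Oxford (2)} \textbf{37} (1986), 49--54.

\bibitem{KNST} B. K\"ulshammer, G. Navarro, B. Sambale and P. H. Tiep, Finite groups with two conjugacy classes of $p$-elements and related questions for $p$-blocks, \emph{Bull. Lond. Math. Soc.} \textbf{46} (2014), 305--314.

\bibitem{KP} B. K\"ulshammer and L. Puig, Extensions of nilpotent blocks, \emph{Invent. Math.} \textbf{102} (1990), 17--71.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32} (1974), 418--443.

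\bibitem{Linckelmann} M. Linckelmann, \emph{The block theory of finite group algebras, Vol. II}, Cambridge Univ. Press, Cambridge, 2018.

\bibitem{MST} A. Moret\'o, J. Sangroniz and A. Turull, Sylow subgroups and the number of conjugacy classes of $p$-elements, \emph{J. Algebra} \textbf{275} (2004), 668--674.

\bibitem{Navarro} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge Univ. Press, Cambridge, 1998.

\bibitem{Wagner} A. Wagner, An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field, \emph{Arch. Math. (Basel)} \textbf{29} (1977), 583--589.

\end{thebibliography}

\end{document}
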